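\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[The automorphisms of the Weil group]{The automorphisms of the Weil group of a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Neukirch and Uchida, the outer automorphisms of the absolute Galois group of a number field $F$ are the automorphisms of $F$. We show that the corresponding statement for the compact Weil group $W^1_F$ is false for every $F$, and we describe its outer automorphism group. Rigidity is restored if one prescribes the local Weil groups at a set of primes of degree one meeting every Chebotarev class, however sparse, while a set of density $1-\varepsilon$ need not suffice. We apply these computations to show that the Weil group splits over the Galois group if and only if $F$ is totally imaginary and the conjectures of Leopoldt and Gras hold for all number fields.
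\end{abstract}

\maketitle

\section{Introduction}

Neukirch \cite{Neukirch} and Uchida \cite{Uchida} have shown that any isomorphism between the absolute Galois groups of two number fields is induced by a unique automorphism of $\Qb$. In particular $\Out(G_F)=\Aut(F)$, and every automorphism of $G_{\Q}$ is inner, as was also proved by Ikeda and by Iwasawa. In this paper we solve the same problem for the Weil group $W_F$ of \cite{Weil}. One has $W_F=W_F^1\times\R$ with $W^1_F$ compact, and the factor $\R$ can of course be rescaled. So the question is whether $\Out(W_F^1)=\Aut(F)$. For $F=\Q$, it asks whether every automorphism of $W^1_{\Q}$ is inner.

The automorphisms of $W_F$ which respect the reciprocity isomorphisms are described by Tate in \cite[\S1.5]{Tate}, and they are inner. For a global function field the Weil group is dense in the Galois group, and its rigidity follows from \cite{Uchida2}. For a number field, however, $W^1_F$ is an extension
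$$1\longrightarrow D\longrightarrow W^1_F\longrightarrow G_F\longrightarrow 1$$
of $G_F$ by a compact connected abelian group $D$, and the Neukirch--Uchida theorem says nothing about the automorphisms which are trivial modulo $D$. To our knowledge these have not been determined before.

Let $X$ be the character group of $D$. For a number field $L$, let $E_L$ be the group of units and let $U_L=(\mathcal{O}_L\otimes\widehat{\Z})^{\times}$. The maximal divisible subgroup of $X$ is
$$A=\varinjlim_L\,\Hom(E_L,\Q).$$
We call a homomorphism $E_L\rightarrow\Q$ \emph{adelic} if it extends to a continuous homomorphism from $U_L$ to the ring $\A_f$ of finite ad\`eles of $\Q$. The adelic homomorphisms form a subspace $A^{\flat}$ of $A$. Our main result is proved in Section \ref{sect-aut}.

\begin{thm}\label{intro-main}
For any number field $F$ one has $\Out(W^1_F)=\Out_0(W^1_F)\rtimes\Aut(F)$, where $\Out_0(W_F^1)$ sits in an exact sequence
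$$0\longrightarrow H^1(G_F,D)\longrightarrow\Out_0(W^1_F)\longrightarrow\{\gamma\in\Aut_{G_F}(X)\,;\,(\gamma-1)A\subseteq A^{\flat}\}\longrightarrow1.$$
\end{thm}

The group $H^1(G_F,D)$ is expressed in terms of class field theory in Proposition \ref{prop-H1}. It never vanishes, so that the question has a negative answer.

\begin{cor}\label{intro-outer}
For any number field $F$, the group $\Out(W^1_F)$ has the cardinality of the continuum. It contains a copy of $\Q_p^n$ for every prime $p$ and every $n$.
\end{cor}

In Section \ref{sect-local} we ask how many local Weil groups must be prescribed in order to recover rigidity. A set $\Sigma$ of finite places of $F$ is called \emph{thick} if, for any finite Galois extension of $F$ and any conjugacy class in its Galois group, $\Sigma$ contains infinitely many places of degree one with this Frobenius class. Sets of upper density one are thick, and thick sets can be arbitrarily sparse. We extend the automorphisms of $W_F^1$ to $W_F$ by the identity on $\R$.

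\begin{thm}\label{intro-local}
\emph{(i)} An automorphism of $W^1_F$ which preserves the conjugacy class of the local Weil group at every place of a thick set is inner.

\emph{(ii)} For any $\varepsilon>0$, there is a non-inner automorphism of $W^1_F$ which preserves the conjugacy class of the local Weil group at all archimedean places and at a set of finite places of lower density at least $1-\varepsilon$.
\end{thm}

Section \ref{sect-consequences} contains the applications. Gras has conjectured that any number field is $p$-rational for almost all $p$ (see \cite[Conjecture 8.11]{Gras2}).

\begin{thm}\label{intro-split}
The map $W_F\rightarrow G_F$ splits as a map of abstract groups if and only if $F$ is totally imaginary. It splits as a map of topological groups if and only if, in addition, every number field satisfies Gras's conjecture and satisfies Leopoldt's conjecture at all primes.
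\end{thm}

All these results are unconditional. On the other hand, although $A^{\flat}$ has an elementary definition, we do not compute it. The next result shows that already a single line of $A$ involves a well-known open problem. Recall that $p\neq2,5$ is a \emph{Wall--Sun--Sun prime} if $p^2$ divides the Fibonacci number of index $p-(\frac{5}{p})$.

\begin{cor}\label{intro-WSS}
There are only finitely many Wall--Sun--Sun primes if and only if some automorphism of $W^1_{\Q}$ induces the identity on $G_{\Q}$ and acts non-trivially on the identity component of the id\`ele class group of $\Q(\sqrt5)$.
\end{cor}

The proofs start from the classical description of the identity component of the id\`ele class group by circles and solenoids (see \cite{Weil} and \cite[Chapter IX]{AT}). The effect of the circles on the cohomology of $W_F$ is studied in \cite{Flach} and \cite{Clausen}. Here we compute the class of the extension $W_F^1$ itself. Its toric part only depends on the real places, and its solenoidal part only depends on the $p$-adic logarithms of units. The role of $p$-rationality in the structure of the profinite group $G_F^{ab}$ was brought out in \cite{Gras1}.

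\tableofcontents

\section{Preliminaries}

Number fields are subfields of $\Qb\subset\C$. Homomorphisms and cochains are continuous unless otherwise stated. For a locally compact abelian group $M$, we set $M^{\vee}=\Hom(M,\R/\Z)$. We identify $\Q^{\vee}$ with $\A/\Q$ by means of the character $\psi$ of $\A/\Q$ which is the projection $\R\rightarrow\R/\Z$ at the real place. Its component $\psi_p$ on $\Q_p$ has kernel $\Z_p$.

\subsection{Weil groups}\label{subsect-Weil}
We refer to \cite[\S1]{Tate} for the following facts. We fix a Weil group $\varphi:W_{\Q}\rightarrow G_{\Q}$ and we set $W_L=\varphi^{-1}(G_L)$. The group $W_L^{ab}$ is identified with the id\`ele class group $C_L$. Under this identification, $\varphi$ induces the reciprocity map, an inclusion $W_{L'}\subseteq W_L$ induces the norm, and conjugation by $w$ induces the action of $\varphi(w)$.

One has $W_L=W_L^1\times\R$, where the central subgroup $\R\subset\ker\varphi$ does not depend on $L$. The group $W_L^1$ is compact and metrizable, and its abelianization is the group $C_L^1$ of id\`ele classes of norm one. The map $W_L^1\rightarrow G_L$ is surjective. Its kernel $D$ is the identity component of $W_L^1$ and does not depend on $L$. If $D_L$ denotes the identity component of $C_L^1$, then $D=\varprojlim D_L$, with surjective transition maps.

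Let $v$ be a place of $F$, and let $G_v\subset G_F$ be the decomposition group of a chosen extension of $v$ to $\Qb$. There is a map $\theta_v:W_{F_v}\rightarrow W_F$ lifting $W_{F_v}\rightarrow G_v$, which induces the natural map $L_u^{\times}\rightarrow C_L$ for every finite extension $L/F$, where $u$ is the chosen place of $L$. Its image is the \emph{local Weil group} at $v$.

We fix $F$ from now on. A number field is called \emph{admissible} if it is totally imaginary, Galois over $\Q$ and contains $F$. Limits over $L$ are computed along a cofinal sequence of admissible fields.

\subsection{Galois groups and units}
We shall use the following known results.

\begin{thm}\label{thm-known}
\begin{enumerate}
\item Any automorphism of $G_F$ is conjugation by a unique element of $G_{\Q}$. In particular $G_F$ has trivial center and $\Out(G_F)=\Aut(F)$.
\item Distinct finite places of $\Qb$ have distinct decomposition groups in $G_F$. In particular these groups are their own normalizers.
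\item One has $H^2(G_F,\Q/\Z)=0$.
\item For any discrete torsion $G_F$-module $M$, the restriction map $H^3(G_F,M)\rightarrow\prod_{v\ \mathrm{real}}H^3(G_v,M)$ is bijective.
\item Any character of finite order of $E_F$ extends to a character of $U_F$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1) and (2), see \cite[\S\S12.1--12.2]{NSW}. Assertion (3) is due to Tate, see \cite[\S6]{Serre}. Assertion (4) follows from \cite[I, Theorem 4.10(c)]{Milne} by passing to the direct limit. Assertion (5) is Chevalley's theorem \cite{Chevalley}.
\end{proof}

\subsection{Extensions of profinite groups}\label{subsect-ext}
Let $1\rightarrow M\rightarrow W\rightarrow G\rightarrow1$ be an extension of compact groups, with $M$ abelian and $G$ profinite. The projection has a continuous set-theoretic section $s$ by \cite[Theorem 8]{Mostert}. The corresponding factor set $z$ defines a class $e\in H^2(G,M)$, which vanishes if and only if the extension splits. The next lemma is the topological form of a standard fact (compare \cite{Wells}).

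\begin{lem}\label{lem-ext}
\begin{enumerate}
\item A $G$-automorphism $\delta$ of $M$ extends to an automorphism of $W$ inducing the identity on $G$ if and only if $\delta_*e=e$.
\item The automorphisms of $W$ inducing the identity on $M$ and on $G$ are the maps $w\mapsto c(\bar w)w$ with $c\in Z^1(G,M)$, where $\bar w$ is the image of $w$ in $G$. The coboundaries correspond to the conjugations by elements of $M$.
\item Let $N$ be a topological abelian group with trivial $G$-action. An equivariant homomorphism $f:M\rightarrow N$ extends to $W$ if and only if $f_*e=0$.
\end{enumerate}
\end{lem}
\begin{proof}
An extension of $\delta$ has the form $m\,s(g)\mapsto\delta(m)c(g)s(g)$ for a cochain $c$. Such a map is a homeomorphism, and it is multiplicative if and only if $\delta\circ z-z=\partial c$. This gives (1) and (2). Similarly, $m\,s(g)\mapsto f(m)+c(g)$ is a homomorphism if and only if $f\circ z=\partial c$.
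\end{proof}

Suppose that multiplication by every positive integer is a homeomorphism of the $G$-module $M$. Then restriction to an open subgroup is injective on $H^*(G,M)$, as one sees using corestriction. If moreover $G$ is finite, then $H^i(G,M)=0$ for $i\geq1$.

We also recall that, for a sequence of $G$-modules $M_n$ whose transition maps have continuous set-theoretic sections, there is an exact sequence
\begin{equation}\label{Milnor}
0\rightarrow{\varprojlim}^1H^{i-1}(G,M_n)\rightarrow H^i(G,\varprojlim M_n)\rightarrow\varprojlim H^i(G,M_n)\rightarrow0.
\end{equation}
Indeed, the transition maps are then surjective on cochains.

\section{The identity component of the Weil group}

\subsection{The character group}
Let $L$ be any number field. The identity component of the group of elements of norm one in $(L\otimes\R)^{\times}$ is a product $T_L\times R_L$. Here $T_L$ is the product of the unit circles at the complex places, and $R_L$ is a real vector space, which Dirichlet's theorem identifies with $E_L\otimes\R$. Thus $R_L^{\vee}=\Hom(E_L,\R)$. The group $B_L:=T_L^{\vee}$ consists of the functions $b:\Hom(L,\C)\rightarrow\Z$ such that $b(\bar\tau)=-b(\tau)$. We set
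$$X_L:=D_L^{\vee}\quad\mbox{and}\quad A_L:=\Hom(E_L,\Q).$$
If $E_L^+$ denotes the group of totally positive units, then
$$N_L:=(U_L\times T_L\times R_L)/E_L^+$$
is an open subgroup of $C_L^1$.

\begin{prop}\label{prop-XL}
A character of $D_L$ is determined by its pull-back to $T_L\times R_L$, and one has an exact sequence
$$0\longrightarrow A_L\longrightarrow X_L\longrightarrow B_L\longrightarrow0.$$
\end{prop}
\begin{proof}
The group $D_L$ is the identity component of $N_L$, hence $X_L$ is the quotient of $N_L^{\vee}$ by its torsion subgroup. A character of $N_L$ is a triple $(\eta,b,y)\in U_L^{\vee}\times B_L\times\Hom(E_L,\R)$ whose sum vanishes on $E_L^+$. It has finite order if and only if $b=0$ and $y=0$. By Theorem \ref{thm-known}(5), $X_L$ is therefore the group of pairs $(b,y)$ such that the character $b+y$ of $E_L^+$ has finite order. For $b=0$, this means that $y\in A_L$. For an arbitrary $b$, we can choose $y$ so that $b+y$ vanishes on a free subgroup of finite index of $E_L^+$.
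\end{proof}

These sequences are compatible with the Galois action and with the injections induced by the norm maps. In the limit we obtain an exact sequence of discrete $G_{\Q}$-modules
$$0\longrightarrow A\longrightarrow X\longrightarrow B\longrightarrow0.$$
The group $B$ consists of $\Z$-valued functions on $\Hom(\Qb,\C)$, so that $A$ is the maximal divisible subgroup of $X$. One has $A^{G_L}=A_L$, because the norm identifies the coinvariants of $E_{L'}\otimes\Q$ with $E_L\otimes\Q$ for any finite Galois extension $L'/L$. We set
$$T:=B^{\vee}=\varprojlim T_L,\qquad S_L:=A_L^{\vee},\qquad S:=A^{\vee}=\varprojlim S_L.$$

\begin{cor}\label{cor-decomposition}
There is an isomorphism of $G_{\Q}$-modules $D\simeq T\times S$, which is the limit of isomorphisms $D_L\simeq T_L\times S_L$.
\end{cor}
\begin{proof}
The discrete $\Q[G_{\Q}]$-module $X\otimes\Q$ is semisimple. Hence there is an equivariant projection $X\subset X\otimes\Q\rightarrow A$. It maps $X_L$ into $A^{G_L}=A_L$.
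\end{proof}

We fix such a decomposition. Note that multiplication by any positive integer is a homeomorphism of $S$ and of $S_L$.

\subsection{Adelic homomorphisms}

\begin{defn}
An element $x\in A_L$ is \emph{adelic} if there is a homomorphism $f:U_L\rightarrow\A_f$ such that $f(\epsilon)=x(\epsilon)$ for all $\epsilon\in E_L$. We denote by $A^{\flat}_L$ the space of adelic elements.
\end{defn}

If $f$ extends $x$, then $f\circ N_{L'/L}$ extends $x\circ N_{L'/L}$. Conversely, an extension of $x\circ N_{L'/L}$ restricts on $U_L$ to an extension of $[L':L]x$. So the union $A^{\flat}$ of the spaces $A_L^{\flat}$ is a $G_{\Q}$-stable subspace of $A$, and $A^{\flat}\cap A_L=A_L^{\flat}$.

\begin{lem}\label{lem-lift}
Any homomorphism $h$ from a profinite group to $\A/\Q$ lifts uniquely to a homomorphism with values in $\A_f$.
\end{lem}
\begin{proof}
The quotient of $\A/\Q$ by $\widehat\Z$ is a circle, in which $h$ has finite image. Hence $mh$ takes values in $\widehat\Z$ for some $m\geq1$. Dividing by $m$ in $\A_f$ we obtain a lift of $h$, since $\A/\Q$ is torsion-free. The lift is unique because $\A_f$ injects into $\A/\Q$.
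\end{proof}

For $x\in A_L$, we denote by $x^{\vee}:D_L\rightarrow\A/\Q$ the dual of the map $\Q\rightarrow X_L$ sending $1$ to $x$.

\begin{prop}\label{prop-adelic}
The map $x^{\vee}$ extends to a homomorphism $C_L^1\rightarrow\A/\Q$ if and only if $x$ is adelic.
\end{prop}
\begin{proof}
Since $N_L$ is open in $C_L^1$ and $\A/\Q$ is divisible, we may replace $C_L^1$ with $N_L$. Consider a homomorphism
$$h:U_L\times T_L\times R_L\longrightarrow\A/\Q.$$
By duality, $h$ is trivial on $T_L$ and is given on $R_L$ by a linear form $y:R_L\rightarrow\R$. By Lemma \ref{lem-lift}, it is given on $U_L$ by a homomorphism $f:U_L\rightarrow\A_f$. It factors through $N_L$ if and only if the ad\`ele $(y(\epsilon),f(\epsilon))$ is rational for all $\epsilon\in E_L^+$. As $E_L^+$ has finite index in $E_L$, this means that $y\in A_L$ and that $f$ extends $y$. In that case the restriction of $h$ to $D_L$ is $y^{\vee}$, by Proposition \ref{prop-XL}.
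\end{proof}

\begin{prop}\label{prop-Gras}
One has $A_L^{\flat}=A_L$ if and only if $L$ satisfies Leopoldt's conjecture at all primes and is $p$-rational for almost all $p$.
\end{prop}
\begin{proof}
Set $U_{L,p}=(\mathcal{O}_L\otimes\Z_p)^{\times}$. A homomorphism $U_L\rightarrow\Q_p$ factors through $U_{L,p}$, where it is the composite of the logarithm with a linear form on $L\otimes\Q_p$. Thus $x$ is adelic if and only if it extends to a map $U_{L,p}\rightarrow\Q_p$ for all $p$, and to a map $U_{L,p}\rightarrow\Z_p$ for almost all $p$.

All the elements of $A_L$ extend to maps $U_{L,p}\rightarrow\Q_p$ if and only if $\log:E_L\otimes\Q_p\rightarrow L\otimes\Q_p$ is injective, which is Leopoldt's conjecture at $p$. Now let $p$ be odd, unramified in $L$ and prime to the class number. The groups $E_L\otimes\Z_p$ and $\log U_{L,p}$ are free over $\Z_p$. The elements of a fixed basis of $\Hom(E_L,\Z)$ all extend to maps $U_{L,p}\rightarrow\Z_p$ if and only if the logarithm maps the first group isomorphically onto a direct summand of the second. For such a prime $p$, this is equivalent to $p$-rationality (see \cite[Definition 2.1 and Remarks 2.2]{Gras1}).
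\end{proof}

\section{Cohomology with coefficients in the identity component}

In this section we set $G=G_F$, and we denote by $e\in H^2(G,D)$ the class of the extension $W_F^1$.

\subsection{The toric part}

\begin{lem}\label{lem-torus}
Let $P$ be a compact torus on which $G$ acts through a finite quotient. Then the map $H^2(G,P)\rightarrow\prod_{v\ \mathrm{real}}H^2(G_v,P)$ is injective.
\end{lem}
\begin{proof}
Write $P=\Lambda\otimes\R/\Z$. By averaging, the modules $\Lambda\otimes\R$ and $\Lambda\otimes\Q$ have no cohomology in positive degrees. Hence
$$H^i(G,P)=H^{i+1}(G,\Lambda)=H^i(G,\Lambda\otimes\Q/\Z)\quad\mbox{for }i\geq1,$$
and the same holds for any closed subgroup of $G$. Choose a finite extension $L/F$ such that $G_L$ acts trivially on $P$, and let $P'$ be the torus induced from $P$ along $G_L\subseteq G$. There is an exact sequence of tori $0\rightarrow P''\rightarrow P'\rightarrow P\rightarrow0$. One has $H^2(G,P')=0$ by Shapiro's lemma and Theorem \ref{thm-known}(3) for $L$. So the connecting map $H^2(G,P)\rightarrow H^3(G,P'')$ is injective. It commutes with restriction to the groups $G_v$, and the result follows from Theorem \ref{thm-known}(4).
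\end{proof}

Let $L$ be admissible and let $\Gamma=\Gal(L/F)$. This group permutes the circles of $T_L$ as it permutes the archimedean places of $L$. The stabilizer $\Gamma_v$ of a place above $v$ is trivial if $v$ is complex. It has order two if $v$ is real, and then it acts on the circle by inversion. For this action the circle has $H^1=0$ and $H^2=\{\pm1\}$. By Shapiro's lemma we obtain
\begin{equation}\label{coh-Gamma}
H^1(\Gamma,T_L)=0\quad\mbox{and}\quad H^2(\Gamma,T_L)\hookrightarrow\prod_{v\ \mathrm{real}}H^2(\Gamma_v,T_L).
\end{equation}
Let $v$ be real, and let $Y_L$ be the set of archimedean places of $L$ which are fixed by $G_v$. The other circles are permuted freely by $G_v$, so that
\begin{equation}\label{coh-Gv}
H^1(G_v,T_L)=0\quad\mbox{and}\quad H^2(G_v,T_L)=\mathbb{F}_2[Y_L].
\end{equation}
The basis element attached to $u\in Y_L$ is represented by the element $-1$ of the circle at $u$. For $L\subseteq L'$ admissible, the norm maps each circle of $T_{L'}$ isomorphically onto a circle of $T_L$. Hence the kernel of $T_{L'}\rightarrow T_L$ is a torus, and the induced map on $H^2(G_v,-)$ comes from $Y_{L'}\rightarrow Y_L$.

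\begin{prop}\label{prop-toric}
The map $H^2(G,T)\rightarrow\prod_{v\ \mathrm{real}}H^2(G_v,T)$ is injective. For any real place $v$ the group $H^2(G_v,D)=H^2(G_v,T)$ has order two, and it is generated by the restriction of $e$.
\end{prop}
\begin{proof}
Let $P$ be the kernel of $T_{L'}\rightarrow T_L$. By (\ref{coh-Gv}), any class in the image of the connecting map $H^1(G,T_L)\rightarrow H^2(G,P)$ vanishes on the groups $G_v$. So this map is zero by Lemma \ref{lem-torus}, and $H^1(G,T_{L'})\rightarrow H^1(G,T_L)$ is surjective. Now (\ref{Milnor}) gives
$$H^2(G,T)=\varprojlim H^2(G,T_L)\quad\mbox{and}\quad H^2(G_v,T)=\varprojlim\mathbb{F}_2[Y_L].$$
The first claim follows from Lemma \ref{lem-torus}.

The set $\varprojlim Y_L$ consists of the archimedean places of $\Qb$ fixed by $G_v$, i.e. of the real embeddings of the real closed field $\Qb^{G_v}$. It has one element. As the sets $Y_L$ are finite, the image of $Y_{L'}$ in $Y_L$ is one point for $L'$ large, hence $\varprojlim\mathbb{F}_2[Y_L]=\mathbb{F}_2$. Moreover $H^2(G_v,S)=0$.

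Finally, let $j\in W_{\R}$ be a lift of complex conjugation with $j^2=-1$. The restriction of $e$ to $G_v$ is represented by $\theta_v(j)^2$. The image of this element in $D_L$ is the element $-1$ of one circle, whose class is non-zero by (\ref{coh-Gv}).
\end{proof}

\subsection{The solenoidal part}

\begin{prop}\label{prop-solenoid}
Let $V$ be a discrete $\Q[G]$-module and let $f:V\rightarrow X$ be an equivariant homomorphism, with dual $f^{\vee}:D\rightarrow V^{\vee}$. Then the class $f^{\vee}_*e\in H^2(G,V^{\vee})$ vanishes if and only if $f(V)\subseteq A^{\flat}$.
\end{prop}
\begin{proof}
The module $V$ is a direct sum of finite dimensional modules, and cohomology commutes with products. So we may assume that $V$ is finite dimensional. Choose an admissible field $L$ such that $G_L$ acts trivially on $V$. Since $V$ is divisible, one has $f(V)\subseteq A^{G_L}=A_L$, and $f^{\vee}$ factors through $D_L$.

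By Section \ref{subsect-ext}, the class $f^{\vee}_*e$ vanishes if and only if its restriction to $G_L$ does. By Lemma \ref{lem-ext}(3), this happens if and only if $f^{\vee}$ extends to $W_L^1$, that is, if and only if $D_L\rightarrow V^{\vee}$ extends to $C_L^1$. Let $x_1,\dots,x_d$ be the images under $f$ of a basis of $V$. The map $D_L\rightarrow V^{\vee}=(\A/\Q)^d$ has components $x_1^{\vee},\dots,x_d^{\vee}$, and we conclude by Proposition \ref{prop-adelic}.
\end{proof}

\subsection{Degree one}

\begin{prop}\label{prop-H1}
One has $H^1(G,D)=\varprojlim H^1(G,D_L)$. For $L$ admissible with $\Gamma=\Gal(L/F)$, restriction to $G_L$ is an isomorphism
$$H^1(G,D_L)\simeq\Hom_{\Gamma}(G_L^{ab},D_L).$$
\end{prop}
\begin{proof}
The maps $T_{L'}\rightarrow T_L$ and $S_{L'}\rightarrow S_L$ have continuous sections, so (\ref{Milnor}) applies. The groups $H^0(G,D_L)$ are compact, hence their ${\varprojlim}^1$ vanishes. This gives the first claim. For the second one, we use the exact sequence
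$$0\rightarrow H^1(\Gamma,D_L)\rightarrow H^1(G,D_L)\rightarrow\Hom_{\Gamma}(G_L^{ab},D_L)\rightarrow H^2(\Gamma,D_L)\rightarrow H^2(G,D_L).$$
One has $H^i(\Gamma,D_L)=H^i(\Gamma,T_L)$ for $i\geq1$. By (\ref{coh-Gamma}) the first term vanishes. The last map is injective by (\ref{coh-Gamma}) as well, since $G_v\rightarrow\Gamma_v$ is bijective for $v$ real.
\end{proof}

\section{The automorphism group}\label{sect-aut}

\subsection{Computation of the automorphism group}
Any automorphism of $W_F^1$ preserves the identity component $D$, hence acts on $G_F$.

\begin{defn}
We denote by $\Aut_0(W_F^1)$ the group of automorphisms of $W_F^1$ which induce the identity on $G_F$, and by $\Out_0(W_F^1)$ its image in $\Out(W_F^1)$.
\end{defn}

Since $G_F$ has trivial center, the inner automorphisms in $\Aut_0(W_F^1)$ are the conjugations by elements of $D$. An element $\alpha$ of $\Aut_0(W_F^1)$ preserves $W_L^1$ for any finite extension $L/F$, and so induces an automorphism $\alpha_L$ of $C_L^1$. If $L/F$ is Galois, then $\alpha_L$ commutes with $\Gal(L/F)$.

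\begin{proof}[Proof of Theorem \ref{intro-main}]
The kernel of $\Out(W_F^1)\rightarrow\Out(G_F)=\Aut(F)$ is $\Out_0(W_F^1)$. The normalizer of $W_F^1$ in $W_{\Q}^1$ is an extension of $\Aut(F)$ by $W_F^1$, and its action by conjugation gives a section $\Aut(F)\rightarrow\Out(W_F^1)$. This proves the first claim.

The group $D$ is abelian, so $\Out_0(W_F^1)$ acts on $D$ and on $X$ by $G_F$-automorphisms. By Lemma \ref{lem-ext}(2), the kernel of this action is $H^1(G_F,D)$. Let $\gamma\in\Aut_{G_F}(X)$, set $\beta=\gamma-1$, and consider the class
$$o(\gamma):=\gamma^{\vee}_*e-e=\beta^{\vee}_*e\ \in\ H^2(G_F,D)=H^2(G_F,T)\times H^2(G_F,S).$$
By Lemma \ref{lem-ext}(1), $\gamma$ lies in the image of $\Out_0(W_F^1)$ if and only if $o(\gamma)=0$.

Let $v$ be a real place. The group $H^2(G_v,D)$ has order two by Proposition \ref{prop-toric}, so the automorphism $\gamma^{\vee}$ acts trivially on it. Hence $o(\gamma)$ vanishes on $G_v$. By the same proposition, the first component of $o(\gamma)$ is always zero.

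The projection $D\rightarrow S$ is dual to the inclusion $A\subset X$. So the second component of $o(\gamma)$ is $f^{\vee}_*e$, where $f:A\rightarrow X$ is the restriction of $\beta$. By Proposition \ref{prop-solenoid}, it vanishes if and only if $\beta(A)\subseteq A^{\flat}$.
\end{proof}

\begin{rem}
Any $G_F$-automorphism of $X$ which is the identity on $A$ satisfies the condition of the theorem. For example, there is an automorphism of $W_F^1$ which is the identity on $G_F$ and which inverts every element of $T$.
\end{rem}

\begin{cor}\label{cor-inner}
An element $\alpha$ of $\Aut_0(W_F^1)$ is inner if and only if $\alpha_L$ is the identity for all sufficiently large admissible fields $L$. In particular, the restriction map $\Out_0(W^1_{\Q})\rightarrow\Out_0(W^1_F)$ is injective.
\end{cor}
\begin{proof}
Conjugation by an element of $D\subset W_L^1$ is trivial on $C_L^1$. Conversely, assume that $\alpha_L$ is the identity for $L$ large. Then $\alpha$ is the identity on $D=\varprojlim D_L$, so it is given by a cocycle $c\in Z^1(G_F,D)$. The image of $c$ in $\Hom(G_L^{ab},D_L)$ is the map induced by $\alpha_L-1$, which is zero. By Proposition \ref{prop-H1}, $c$ is a coboundary.
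\end{proof}

\subsection{Automorphisms attached to $\Z_p$-extensions}\label{subsect-explicit}
Let $L/\Q$ be a finite Galois extension with group $\Gamma$, let $V$ be a $\Gamma$-stable subspace of $A_L$ with linear dual $V^*$, and let $p$ be a prime. An equivariant projection $X\rightarrow V$ gives equivariant injections
$$V^*\otimes\Q_p\longrightarrow(V^*\otimes\A)/V^*=V^{\vee}\longrightarrow D.$$
Let $\lambda\in\Hom_{\Gamma}(G_L^{ab},V^*\otimes\Q_p)$. The fixed field $L_{\lambda}$ of its kernel is Galois over $\Q$, and it is a compositum of $\Z_p$-extensions of $L$. The group $\Gamma$ has no higher cohomology on $V^*\otimes\Q_p$, so $\lambda$ extends to a cocycle $c_{\lambda}$ on $\Gal(L_{\lambda}/\Q)$, which is unique up to a coboundary. We define $\alpha_{\lambda}\in\Aut_0(W_{\Q}^1)$ by
$$\alpha_{\lambda}(w)=c_{\lambda}(\varphi(w))\,w.$$
If $\chi$ is a character of $C_L^1$ whose restriction to $D_L$ is $x\in V$, then one has on $W_L^1$
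\begin{equation}\label{twist}
\chi\circ\alpha_{\lambda}=\chi+\psi_p(\langle x,\lambda\circ\varphi\rangle).
\end{equation}

\begin{prop}\label{prop-explicit}
If $\lambda\neq0$, then $\alpha_{\lambda}$ acts non-trivially on $C_L^1$. Thus $\lambda\mapsto\alpha_{\lambda}$ is an injective homomorphism
$$\Hom_{\Gamma}(G_L^{ab},V^*\otimes\Q_p)\longrightarrow\Out_0(W_{\Q}^1).$$
The dimension of its source is at least that of the $(-1)$-eigenspace $V^-$ of complex conjugation on $V$.
\end{prop}
\begin{proof}
If $\lambda\neq0$, there is some $x\in V$ such that $\langle x,\lambda\rangle$ does not take its values in $\Z_p$. We extend $x$ to a character of $C_L^1$ and apply (\ref{twist}).

By class field theory, the source is the space of equivariant linear maps $L\otimes\Q_p\rightarrow V^*\otimes\Q_p$ which vanish on $\log E_L$. The module $L\otimes\Q_p$ is the regular representation of $\Gamma$. If $\iota\in\Gamma$ denotes complex conjugation, then
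\begin{equation}\label{Herbrand}
(E_L\otimes\Q)\oplus\Q\simeq\Q[\Gamma/\langle\iota\rangle]
\end{equation}
by the unit theorem. So the dimension is at least $\dim V-\dim V^{\iota}=\dim V^-$.
\end{proof}

By (\ref{Herbrand}), any non-trivial simple $\Q[\Gamma]$-module $V$ with $V^{\iota}\neq0$ occurs in $A_L$.

\begin{proof}[Proof of Corollary \ref{intro-outer}]
Let $\ell\geq5$ be a prime. Let $L$ be the compositum of the splitting field of $t^3-2$ with a cyclic extension of $\Q$ of degree $\ell$. Then $\Gamma=\mathfrak{S}_3\times\Z/\ell$, and $\iota$ is a transposition in $\mathfrak{S}_3$. Consider the simple module
\begin{equation}\label{module}
V=\rho\otimes_{\Q}\Q(\zeta_{\ell}),
\end{equation}
where $\rho$ is the irreducible representation of dimension two of $\mathfrak{S}_3$, and where a generator of $\Z/\ell$ acts by $\zeta_{\ell}$. Both eigenspaces of $\iota$ have dimension $\ell-1$. Hence $V$ occurs in $A_L$, and $\Out_0(W^1_{\Q})$ contains $\Q_p^{\ell-1}$ by Proposition \ref{prop-explicit}. By Corollary \ref{cor-inner}, so does $\Out_0(W_F^1)$. Finally, a compact metrizable group has at most continuum many automorphisms.
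\end{proof}

\section{Automorphisms preserving local Weil groups}\label{sect-local}

We need the following theorem of Waldschmidt (see \cite{Wald} and \cite[Chapter 12]{Wald2}).

\begin{thm}\label{thm-Wald}
Let $M$ be a $d\times n$ matrix whose entries are complex logarithms of algebraic numbers and are linearly independent over $\Q$. Then the rank of $M$ is at least $dn/(d+n)$.
\end{thm}

The idea of applying this result to Hecke characters is also due to Waldschmidt.

\begin{lem}\label{lem-Hecke}
Let $L/\Q$ be a finite Galois extension and let $\chi$ be a character of $C_L$. Assume that $\chi$ is trivial on $L_u^{\times}$ for infinitely many finite places $u$ of degree one. Then $\chi$ has finite order.
\end{lem}
\begin{proof}
Let $d=[L:\Q]$ and $n>d(d-1)$. Among the given places, choose prime ideals $\mathfrak{p}_0,\dots,\mathfrak{p}_n$ lying over distinct primes which split completely in $L$. Some power of $\mathfrak{p}_j$ has a totally positive generator $\pi_j$ congruent to $1$ modulo the conductor of $\chi$. The archimedean component $\chi_{\infty}$ of $\chi$ then vanishes on $\pi_j$.

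For $z\in L\otimes\R$ one has $\chi_{\infty}(\exp z)=a(z)$ modulo $\Z$, where $a$ is a real linear form. We write $a=\sum_{\tau}a_{\tau}\tau$ with $a_{\tau}\in\C$, where $\tau$ runs over the embeddings of $L$ in $\C$. Choose $z_j$ with $\exp z_j=\pi_j$, so that $a(z_j)\in\Z$. The numbers $\tau(\pi_j)$ generate powers of pairwise distinct prime ideals of $L$. Hence their logarithms $\tau(z_j)$ are linearly independent over $\Q$.

There are $n$ independent integral combinations $z'_1,\dots,z'_n$ of $z_0,\dots,z_n$ on which $a$ vanishes. Theorem \ref{thm-Wald} applies to the matrix $(\tau(z'_k))$. Since $dn/(d+n)>d-1$, this matrix has rank $d$, and therefore $a=0$. Thus $\chi$ is trivial on the identity component of $(L\otimes\R)^{\times}$, and it factors through a ray class group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-local}]
$\mathbf{(i)}$ Let $\alpha$ preserve the conjugacy class of $\theta_v(W_{F_v})$ for all $v$ in a thick set $\Sigma$. By Theorem \ref{thm-known}(2), the image of $\alpha$ in $\Out(G_F)=\Aut(F)$ fixes every place of $\Sigma$. One of these places lies over a prime which splits completely in $F$, so this image is trivial. After composing with an inner automorphism, we may assume that $\alpha\in\Aut_0(W_F^1)$. Let $L$ be admissible, and let $H\subseteq C_L$ be the closed subgroup fixed by $\alpha_L$. By Corollary \ref{cor-inner}, it is enough to show that $H=C_L$.

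\textbf{Step 1: $H$ contains $L_u^{\times}$ for any place $u$ above $\Sigma$.} Let $v\in\Sigma$. We identify the abstract group $W_{F_v}$ with a dense normal subgroup of $G_v$ by means of $\varphi\circ\theta_v$. Choose $w\in W_F$ such that $\alpha(\theta_v(W_{F_v}))=w\,\theta_v(W_{F_v})\,w^{-1}$. The element $g=\varphi(w)$ normalizes $G_v$, hence belongs to $G_v$. Comparing images in $G_F$, we find
$$\alpha(\theta_v(y))=w\,\theta_v(g^{-1}yg)\,w^{-1}\quad\mbox{for all }y\in W_{F_v}.$$
Let $u$ be the chosen place of $L$ above $v$, and take $y\in W_{L_u}$. The map $y\mapsto g^{-1}yg$ acts on $W_{L_u}^{ab}=L_u^{\times}$ as $g^{-1}$, while conjugation by $w$ acts on $C_L$ as $g$. Hence $\alpha_L$ fixes $L_u^{\times}$ pointwise. The same holds at the other places above $v$, because $\alpha_L$ commutes with $\Gal(L/F)$.

\textbf{Step 2: any character $\chi$ of $C_L/H$ is trivial.} The set $\Sigma$ contains infinitely many places of degree one which split completely in $L$. By Step 1 and Lemma \ref{lem-Hecke}, $\chi$ has finite order. We view it as a character of $\Gal(M/L)$, with $M/F$ finite and Galois. Since $\Sigma$ is thick, any element of $\Gal(M/L)$ is the Frobenius element of a place of $M$ above $\Sigma$. So $\chi$ is trivial by Step 1.

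$\mathbf{(ii)}$ Take $L$ and $V$ as in (\ref{module}), fix a prime $p$, and let $\lambda\neq0$. By Proposition \ref{prop-explicit} and Corollary \ref{cor-inner}, the restriction of $\alpha_{\lambda}$ to $W_F^1$ is not inner.

Let $q\neq p$ be a prime which is unramified in $L$ and whose Frobenius class has non-trivial image in $\Z/\ell$. Let $G_q\subset G_{\Q}$ be any decomposition group at $q$. The sixth power of the Frobenius element acts on $V$ by a primitive $\ell$-th root of unity, so $G_q$ has no non-zero invariants in $V^*\otimes\Q_p$. The restriction of $\lambda$ to $G_q\cap G_L$ is unramified, hence invariant under conjugation by $G_q$. It is also equivariant, hence zero. By Section \ref{subsect-ext}, $c_{\lambda}$ is a coboundary on $G_q$. It is a coboundary on the archimedean decomposition groups as well, since they are finite.

It follows that $\alpha_{\lambda}\circ\theta_v$ is conjugate to $\theta_v$ by an element of $D$, whenever $v$ is archimedean or lies above such a prime $q$. The remaining places of $F$ have upper density at most $[F:\Q]/\ell$, and we take $\ell$ large.
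\end{proof}

\section{Consequences of the main result}\label{sect-consequences}

\subsection{Splitting the Weil group}

\begin{proof}[Proof of Theorem \ref{intro-split}]
Since $W_F=W_F^1\times\R$, we may replace $W_F$ with $W_F^1$. If $F$ has a real place $v$, then the extension does not split over the finite group $G_v$, by Proposition \ref{prop-toric}. Assume now that $F$ is totally imaginary. The same proposition gives $H^2(G_F,T)=0$. By Proposition \ref{prop-solenoid}, applied to the inclusion $A\subset X$, the component of $e$ in $H^2(G_F,S)$ vanishes if and only if $A^{\flat}=A$. So the statement on topological groups follows from Proposition \ref{prop-Gras}.

It remains to show that this component vanishes in the cohomology of the abstract group $G_F$. The reductions made in the proof of Proposition \ref{prop-solenoid} are valid for abstract groups. They leave us with the problem of extending $x^{\vee}:D_L\rightarrow\A/\Q$ to an abstract homomorphism on $C_L^1$. This is always possible, since $\A/\Q$ is divisible.
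\end{proof}

The abelian version of this result involves one number field only.

\begin{cor}
The identity component $D_L$ is a direct factor of the topological group $C_L^1$ if and only if $L$ satisfies Leopoldt's conjecture at all primes and is $p$-rational for almost all $p$.
\end{cor}
\begin{proof}
One has $D_L\simeq T_L\times S_L$, and the projection $D_L\rightarrow T_L$ extends to $C_L^1$ because characters do. By Proposition \ref{prop-adelic}, the projection $D_L\rightarrow S_L$ extends if and only if $A_L^{\flat}=A_L$. We conclude by Proposition \ref{prop-Gras}.
\end{proof}

\subsection{Totally real fields}

\begin{proof}[Proof of Corollary \ref{intro-WSS}]
Let $K=\Q(\sqrt5)$ and $\epsilon=(1+\sqrt5)/2$. One has $X_K=A_K=\Q x$, where $x(\epsilon)=1$. The $p$-adic logarithm of $\epsilon$ is never zero. By the proof of Proposition \ref{prop-Gras}, $x$ is therefore adelic if and only if $\log\epsilon\notin p^2(\mathcal{O}_K\otimes\Z_p)$ for almost all $p$.

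Let $p\neq2,5$ and $n=p-(\frac5p)$. The $n$-th Fibonacci number is divisible by $p$, and it equals $\epsilon^{-n}(\epsilon^{2n}-1)/\sqrt5$. Since $2n$ is prime to $p$, it is divisible by $p^2$ if and only if $\log\epsilon$ is. Thus $x$ is adelic if and only if there are finitely many Wall--Sun--Sun primes.

We apply Theorem \ref{intro-main} with $F=\Q$. If $x$ is not adelic, then any $\gamma$ coming from $\Aut_0(W_{\Q}^1)$ satisfies $(\gamma-1)A_K\subseteq A^{\flat}\cap A^{G_K}=0$, so it is trivial on $D_K$. If $x$ is adelic, choose an equivariant projection $\pi:X\rightarrow A_K$. The involution $\gamma=1-2\pi$ comes from $\Aut_0(W_{\Q}^1)$, and it acts on $D_K$ by inversion.
\end{proof}

\begin{rem}
The usual heuristic argument predicts infinitely many Wall--Sun--Sun primes (see \cite{CDP}), contrary to Gras's conjecture. If this prediction is correct, then $W_F\rightarrow G_F$ has no continuous splitting, for any number field $F$.
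\end{rem}

\begin{cor}
Let $L/\Q$ be a finite totally real Galois extension. Then $L$ satisfies Leopoldt's conjecture at all primes if and only if the subgroup $H^1(G_{\Q},D)$ of $\Out_0(W_{\Q}^1)$ acts trivially on $C_L^1$.
\end{cor}
\begin{proof}
Set $\Gamma=\Gal(L/\Q)$. The space of $\Gamma$-invariants in $\Hom(G_L,\Q_p)$ is the line given by the cyclotomic $\Z_p$-extension. So Leopoldt's conjecture at $p$ means that $\Gamma$ acts trivially on $\Hom(G_L,\Q_p)$. By (\ref{Herbrand}), $A_L$ contains all the non-trivial simple $\Q[\Gamma]$-modules, and no invariants. Hence Leopoldt's conjecture at $p$ is equivalent to
$$\Hom_{\Gamma}(G_L^{ab},A_L^*\otimes\Q_p)=0.$$
If this fails for some $p$, then Proposition \ref{prop-explicit} gives a class acting non-trivially on $C_L^1$. If it holds for all $p$, then $\Hom_{\Gamma}(G_L^{ab},D_L)=0$ by Lemma \ref{lem-lift}, since $D_L=A_L^{\vee}$. For $\alpha$ coming from $H^1(G_{\Q},D)$, the map $\alpha_L-1$ belongs to this group.
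\end{proof}

\subsection{The Weil-\'etale fundamental group}
Let $\mathcal{U}=\operatorname{Spec}\Z[1/p]$. Let $N$ be the closed normal subgroup of $W_{\Q}$ generated by the images under $\theta_q$ of the inertia groups at the primes $q\neq p$. By \cite[Section 4]{Morin}, the Weil-\'etale fundamental group of $\mathcal{U}$ is a topological pro-group with limit $W_{\Q}/N=(W^1_{\Q}/N)\times\R$. Rigidity already fails for this quotient.

\begin{cor}
The automorphisms of $W^1_{\Q}/N$ which induce the identity on the \'etale fundamental group of $\mathcal{U}$ have infinite image in $\Out(W^1_{\Q}/N)$.
\end{cor}
\begin{proof}
Let $L$ be the splitting field of $t^{p^2}-p$. It is unramified outside $p$. Complex conjugation fixes some of the roots but not all of them, so it is not central in $\Gamma=\Gal(L/\Q)$. Hence it has both eigenvalues on some simple $\Q[\Gamma]$-module $V$. This module occurs in $A_L$, and Proposition \ref{prop-explicit} provides an element $\lambda\neq0$. The field $L_{\lambda}$ is unramified outside $p$. So, for all $a\in\Q_p$, the automorphism $\alpha_{a\lambda}$ is the identity on $N$ and acts on $W_{\Q}^1/N$.

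Choose $x\in V\cap\Hom(E_L,\Z)$ with $\langle x,\lambda\rangle\neq0$, and extend the character $(0,0,x)$ of $N_L$ to a character $\chi$ of $C_L^1$. It is trivial on $U_L$, hence it is a character of $W_L^1/N$. By (\ref{twist}), there are infinitely many distinct characters $\chi\circ\alpha_{a\lambda}$. But the inner automorphisms act on the characters of $W_L^1/N$ through the finite group $\Gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} E. Artin and J. Tate, \emph{Class field theory}, AMS Chelsea, Providence, 2009.

\bibitem{Chevalley} C. Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan \textbf{3} (1951), 36--44.

\bibitem{Clausen} D. Clausen, \emph{Weil-Moore anima}, preprint (2026), arXiv:2605.11950.

\bibitem{CDP} R. Crandall, K. Dilcher and C. Pomerance, \emph{A search for Wieferich and Wilson primes}, Math. Comp. \textbf{66} (1997), 433--449.

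\bibitem{Flach} M. Flach, \emph{Cohomology of topological groups with applications to the Weil group}, Compos. Math. \textbf{144} (2008), 633--656.

\bibitem{Gras1} G. Gras, \emph{On the structure of the Galois group of the Abelian closure of a number field}, arXiv:1212.3588.

\bibitem{Gras2} G. Gras, \emph{Les $\theta$-r\'egulateurs locaux d'un nombre alg\'ebrique: conjectures $p$-adiques}, Canad. J. Math. \textbf{68} (2016), 571--624.

\bibitem{Milne} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem{Morin} B. Morin, \emph{The Weil-\'etale fundamental group of a number field II}, Selecta Math. (N.S.) \textbf{17} (2011), 67--137.

\bibitem{Mostert} P. S. Mostert, \emph{Sections in principal fibre spaces}, Duke Math. J. \textbf{23} (1956), 57--71.

\bibitem{Neukirch} J. Neukirch, \emph{Kennzeichnung der $p$-adischen und der endlichen algebraischen Zahlk\"orper}, Invent. Math. \textbf{6} (1969), 296--314.

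\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem{Serre} J.-P. Serre, \emph{Modular forms of weight one and Galois representations}, in: Algebraic number fields (Durham, 1975), Academic Press, 1977, 193--268.

\bibitem{Tate} J. Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. \textbf{33}, Part 2 (1979), 3--26.

\bibitem{Uchida} K. Uchida, \emph{Isomorphisms of Galois groups}, J. Math. Soc. Japan \textbf{28} (1976), 617--620.

\bibitem{Uchida2} K. Uchida, \emph{Isomorphisms of Galois groups of algebraic function fields}, Ann. of Math. \textbf{106} (1977), 589--598.

\bibitem{Wald} M. Waldschmidt, \emph{Transcendance et exponentielles en plusieurs variables}, Invent. Math. \textbf{63} (1981), 97--127.

\bibitem{Wald2} M. Waldschmidt, \emph{Diophantine approximation on linear algebraic groups}, Springer, 2000.

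\bibitem{Weil} A. Weil, \emph{Sur la th\'eorie du corps de classes}, J. Math. Soc. Japan \textbf{3} (1951), 1--35.

\bibitem{Wells} C. Wells, \emph{Automorphisms of group extensions}, Trans. Amer. Math. Soc. \textbf{155} (1971), 189--194.

\end{thebibliography}

\end{document}
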